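\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ol}[1]{{\overline{#1}}{}}

\begin{document}

\title{Affine unfoldings via level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ghomi's theorem that a convex polyhedron, cut along any monotone tree, unfolds without overlap once it has been sufficiently stretched. Points of equal height unfold to points whose difference is nearly horizontal, while every point can be raised to any greater height along a path which unfolds nearly vertically. Injectivity follows at once.
\end{abstract}

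\maketitle

\section{Introduction}\label{sec:intro}

D\"urer's problem, formulated by Shephard \cite{shephard}, asks whether every convex polyhedron can be cut along edges and laid flat in one piece without overlap. Ghomi \cite{ghomi} proved that this can be done after an affine stretching, and thereby answered a question of Croft, Falconer, and Guy \cite[B21]{cfg}. Here we derive his theorem, in its full generality, by comparing the images of two points directly.

By a \emph{convex polyhedron} $P$ we mean the boundary of a three-dimensional convex polytope in $\R^3$. A polygonal tree $T\subset P$ is a \emph{cut tree} if it contains every vertex of $P$ and all its leaves are vertices of $P$. It need not follow the edges of $P$. The surface $P_T$ obtained by cutting along $T$ is a flat compact disk. So it has an isometric immersion into the plane, unique up to congruence, which is called the \emph{unfolding} generated by $T$. The unfolding is \emph{simple} if it is injective on all of $P_T$, boundary included.

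Given a unit vector $u$, let $h:=\langle\cdot,u\rangle$ be the \emph{height}. If $h$ attains its maximum on $P$ at a single vertex $t$, and its minimum at a single vertex $r$, then $P$ is in \emph{general position} with respect to $u$. Horizontal edges are allowed. In this case $T$ is \emph{monotone} if $h$ strictly decreases along the simple path in $T$ from each leaf to $r$. Let $P^\lambda$, $T^\lambda$ be the images of $P$, $T$ under the linear map $A_\lambda$ which fixes $u$ and multiplies the vectors orthogonal to $u$ by $1/\lambda$.

\begin{thm}[Ghomi \cite{ghomi}]\label{thm:main}
Suppose that a convex polyhedron $P$ is in general position, and a cut tree $T\subset P$ is monotone, with respect to a direction $u$. Then, for all sufficiently large $\lambda$, the tree $T^\lambda$ generates a simple unfolding of $P^\lambda$.
\end{thm}

General position holds for almost every $u$, and joining each vertex other than $r$ to a lower neighbor then produces a monotone tree of edges. Hence:

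\begin{cor}[Ghomi \cite{ghomi}]
For almost every $u$, and all sufficiently large $\lambda$, some spanning tree of edges generates a simple unfolding of $P^\lambda$. \qed
\end{cor}

In Section \ref{sec:prelim} we slice $P_T$ into trapezoids. In Section \ref{sec:affine} we show that, for large $\lambda$, these unfold to nearly upright positions, and that the cuts open in a nearly horizontal direction. In Section \ref{sec:proof} we travel from one point of $P_T$ to another by first climbing to the correct height and then following a level curve, jumping over the cuts that we meet. In the plane the first displacement is nearly vertical and the second is nearly horizontal, so they cannot cancel.

Two earlier proofs are known to us. Both use a topological criterion to reduce the problem to the boundary of $P_T$, and then exclude self-intersections of the unfolded boundary by induction. In \cite{ghomi} the induction runs over the leaves of $T$, and relies on mixed developments of paths and an embedding theorem for immersed disks. Sert and Zamora \cite{sz} gave a shorter argument, for trees of edges and directions $u$ orthogonal to no edge. It combines an arm lemma, an induction on the zigzags of the boundary, a contraction of a loop, and a winding number computation. The proof below needs neither the reduction to the boundary nor the induction. As for D\"urer's problem itself, Demaine and O'Rourke \cite{do} report a recent counterexample by Barish.

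\begin{note}
Several of our ingredients have precedents. Lemma \ref{lem:tiles} corresponds to the limits computed in \cite[Sec.~7]{ghomi}, and the climbing paths of Proposition \ref{prop:climb} are akin to the dual branches of \cite[Sec.~6]{ghomi}. That two nearly parallel chains separate in a nearly perpendicular direction is part of the arm lemma of \cite{sz}; Lemma \ref{lem:cuts} and formula \eqref{eq:gap} are a version of this fact for trees. The gap across a cut was related to the curvature of the subtree behind it by Tarasov \cite{tarasov}, and by Barvinok and Ghomi \cite[Sec.~4]{bg}, for almost flat caps. What we add is the summation of these gaps along level curves, and the observation that, together with climbing, this already gives injectivity.
\end{note}

\section{Preliminaries}\label{sec:prelim}

Here we describe a decomposition of $P_T$ which does not depend on $\lambda$. We take $u=(0,0,1)$, orient $P$ by its outward normals, and regard $h$ also as a function on $P_T$.

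\subsection{The trunk}
Every point of $T$ lies on the path from some leaf to $r$, so $h$ strictly decreases along the path in $T$ from any point to $r$. Consequently:
\begin{enumerate}
\item[(M)] \emph{No edge of $T$ is horizontal, and at most one of the segments of $T$ issuing from any given point descends.}
\end{enumerate}
In particular $t$ is a leaf, so $P_T$ has just one point of height $h(t)$. The path in $T$ from $t$ to $r$ will be called the \emph{trunk}.

\subsection{Bands and tiles}
Pass a horizontal plane through each vertex of $T$, counting its corners and all the vertices of $P$, and subdivide $T$ at the points where it meets these planes. The planes divide $P$ into closed \emph{bands}. The edges of $P$ and $T$ cross each band in segments which run from its bottom to its top and meet only at their ends. These segments divide the band into a cyclic sequence of \emph{tiles}. Each tile is a trapezoid with horizontal bases, one of which may reduce to a point. Its other two sides are its \emph{legs}, which we orient upward. The disk $P_T$ is obtained by gluing the tiles along all their common segments which do not lie in $T$.

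Orient the level curves of $h$ on $P$ counterclockwise as seen from above, and call this direction \emph{east}. Seen from outside $P$, east points to the right of any leg. Each edge $E$ of $T$ gives rise to two legs in $\partial P_T$: a leg $E^-$ of the tile to the west of $E$, and a leg $E^+$ of the tile to the east.

\begin{lem}\label{lem:up}
Every point $p\in P_T$ with $h(p)<h(t)$ lies in a tile which contains points higher than $p$.
\end{lem}
\begin{proof}
The tiles are closed and finite in number, so it is enough to find higher points of $P_T$ arbitrarily close to $p$. Let $x\in P$ be the point corresponding to $p$. Since $P$ is convex and has no horizontal face, $t$ is the only local maximizer of $h$ on $P$. Thus $P$ has higher points arbitrarily close to $x$. If at most one segment of $T$ issues from $x$, then $p$ is the only copy of $x$ in $P_T$, and we are done. Otherwise $p$ is the apex of a sector bounded by two distinct segments of $T$, and one of them ascends by (M).
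\end{proof}

\subsection{Subtrees and their tracing paths}\label{subsec:subtree}
Let $E$ be an edge of $T$ outside the trunk. Let $T_E$ be the subtree formed by $E$ and all edges whose path to $r$ runs through $E$. Walking once around $T_E$, with the surface on our left, we trace an arc $\Gamma_E$ of $\partial P_T$. It starts by going up $E^-$ and ends by going down $E^+$. In between it goes once up $F^-$ and once down $F^+$ for every other edge $F$ of $T_E$, and traverses nothing else.

\section{Affine Developments of Tiles and Cuts}\label{sec:affine}

In this section we find the limiting directions of finitely many vectors in the plane, which we identify with $\CC$. Arguments are taken modulo $2\pi$, and all limits are for $\lambda\to\infty$.

Let $f=f_\lambda\colon P_T\to\CC$ be the map induced by $A_\lambda$, followed by an orientation preserving unfolding of $P^\lambda$ along $T^\lambda$. Our goal is to show that $f$ is injective for large $\lambda$. On each tile $Q$ the map $f$ is affine. Its linear part sends the unit eastward vector $w_Q$ of $Q$ to a vector $\ol w_Q$, and each leg $L$ of $Q$, viewed as an upward vector, to a vector $\ol L$. We fix a tile $Q_0$, and rotate the unfolding so that $\arg \ol w_{Q_0}=0$.

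\begin{lem}\label{lem:tiles}
For every tile $Q$ and leg $L$ of $Q$, we have $\arg\ol w_Q\to0$ and $\arg \ol L\to\pi/2$.
\end{lem}
\begin{proof}
The vector $A_\lambda L$ converges to a positive multiple of $u$, whereas $A_\lambda w_Q$ is horizontal. Since the unfolding preserves angles and orientation,
$$
\arg\ol L-\arg\ol w_Q\to\pi/2 .
$$
So if one of the three vectors attached to a tile has the asserted limiting direction, then all three do. This is the case for $Q_0$. Two tiles glued along a leg have the same $\ol L$ for that leg, and two tiles glued along a horizontal segment have the same $\ol w_Q$. Since $P_T$ is connected, a chain of such gluings leads from $Q_0$ to every tile.
\end{proof}

Recall that the \emph{curvature} $\kappa(v)$ of a convex polyhedron at a point $v$ is $2\pi$ minus the total angle at $v$. It is positive at the vertices, vanishes elsewhere, and adds up to $4\pi$ by Descartes' formula.

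\begin{lem}\label{lem:cuts}
Let $E$ be an edge of $T$ outside the trunk. Then $\ol E^--\ol E^+$ is nonzero for large $\lambda$, and its argument tends to $0$.
\end{lem}
\begin{proof}
We measure all angles and curvatures in $P^\lambda$. Suppose that $T_E$ has $n$ edges. Their upper end points $v_1,\dots,v_n$ are distinct by (M), and none of them lies on the trunk. Set $\omega:=\sum_j\kappa(v_j)$. Some $v_j$ is a leaf of $T$, hence a vertex of $P$, so $\omega>0$. The directions of all edges of $P^\lambda$ issuing from its top vertex converge to $-u$. So the face angles there tend to $0$, that is, $\kappa(t)\to2\pi$. Likewise $\kappa(r)\to2\pi$. Therefore
\begin{equation}\label{eq:omega}
0<\omega\leq4\pi-\kappa(t)-\kappa(r)\to0 .
\end{equation}

The arc $\Gamma_E$ has $2n$ edges and $2n-1$ corners. The interior angles at these corners together make up the total angles at $v_1,\dots,v_n$, so their sum is $2\pi n-\omega$. At a corner with interior angle $\alpha$, the image of $\Gamma_E$ turns counterclockwise by the signed angle $\pi-\alpha$. Hence it turns in all by
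$$
(2n-1)\pi-(2\pi n-\omega)=\omega-\pi .
$$
Its first and last edge vectors are $\ol E^-$ and $-\ol E^+$, which have equal length. Thus $\ol E^+=e^{i\omega}\ol E^-$, and
\begin{equation}\label{eq:difference}
\ol E^--\ol E^+=2\sin(\omega/2)\,e^{i(\omega-\pi)/2}\,\ol E^- .
\end{equation}
The claim now follows from \eqref{eq:omega}, because $\arg\ol E^-\to\pi/2$ by Lemma \ref{lem:tiles}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The choice of $\lambda$}
Consider the horizontal and vertical cones
$$
H:=\{x+iy: x>|y|\},\qquad V:=\{x+iy: y>|x|\}.
$$
Each is closed under addition and multiplication by positive numbers, and the four sets $H$, $-H$, $V$, $\{0\}$ are disjoint. By Lemmas \ref{lem:tiles} and \ref{lem:cuts}, the following conditions hold for all sufficiently large $\lambda$:
\begin{enumerate}
\item[(C1)] \emph{$\ol w_Q\in H$ and $\ol L\in V$, for every tile $Q$ and leg $L$.}
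\item[(C2)] \emph{$\ol E^--\ol E^+\in H$, for every edge $E$ of $T$ outside the trunk.}
\end{enumerate}
We fix any such $\lambda$.

\subsection{Moving along a level}
Let $E$ be an edge of $T$ outside the trunk, and $x$ be a point of $E$ other than its upper end. Let $x^\pm\in E^\pm$ be the copies of $x$, and $s\in(0,1]$ be the fraction of $E$ which lies above $x$. Adding up the increments of $f$ along $\Gamma_E$ from $x^-$ to $x^+$, and using (C2), we obtain
\begin{equation}\label{eq:gap}
f(x^+)-f(x^-)=s\big(\ol E^--\ol E^+\big)+\sum_{F}\big(\ol F^--\ol F^+\big)\in H,
\end{equation}
where $F$ ranges over the other edges of $T_E$.

\begin{prop}\label{prop:level}
If $p$, $q\in P_T$ are distinct and have the same height, then $f(q)-f(p)\in H\cup(-H)$.
\end{prop}
\begin{proof}
Let $c$ be the common height. Since $p\neq q$, we have $c<h(t)$. So there is a unique band $\{a\leq h\leq b\}$ with $a\leq c<b$, and by Lemma \ref{lem:up} both $p$ and $q$ lie in tiles of this band. Exactly one edge of the trunk crosses the band. Starting from that edge, number the tiles of the band $Q_1,\dots,Q_m$ from west to east. Each $Q_j$ meets the level $h=c$ in a segment, possibly a point, with western end $x_j$ and eastern end $y_j$. Form the sequence
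$$
x_1,\;y_1,\;x_2,\;y_2,\;\dots,\;x_m,\;y_m
$$
in $P_T$, and insert $p$ and $q$ in their places along the segments which contain them.

Consider two consecutive terms which are distinct points of $P_T$. If the step between them is an eastward move within a tile, then the increment of $f$ lies in $H$ by (C1). Otherwise the step goes from some $y_j$ to $x_{j+1}\neq y_j$, so the leg between $Q_j$ and $Q_{j+1}$ is an edge of $T$. This edge is outside the trunk, and we cross it below its upper end since $c<b$. So the increment of $f$ lies in $H$ by \eqref{eq:gap}. As $p\neq q$, one of the vectors $\pm(f(q)-f(p))$ is a nonempty sum of such increments, and hence lies in $H$.
\end{proof}

\subsection{Climbing to a level}
It remains to compare points of different heights.

\begin{prop}\label{prop:climb}
If $p\in P_T$ and $h(p)<c\leq h(t)$, then there is a point $p'\in P_T$ of height $c$ such that $f(p')-f(p)\in V$.
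\end{prop}
\begin{proof}
By Lemma \ref{lem:up}, $p$ lies in a tile $Q$, below its upper base. Let $L_0$, $L_1$ be the legs of $Q$. The segments which join points dividing the two bases in the same ratio cover $Q$. Their vectors are $(1-s)L_0+sL_1$, for $0\leq s\leq1$, and the images $(1-s)\ol L_0+s\ol L_1$ of these vectors lie in $V$ by (C1). Follow such a segment upward from $p$ until it reaches either the height $c$ or the upper base of $Q$. If the height is still less than $c$, repeat from the new point. Each step takes place in a higher band than the last, so we reach the height $c$ in finitely many steps. Each step changes $f$ by an element of $V$.
\end{proof}

\subsection{Conclusion}
Let $p$, $q$ be distinct points of $P_T$ with $h(p)\leq h(q)$. If their heights are equal, then $f(p)\neq f(q)$ by Proposition \ref{prop:level}. Otherwise, Propositions \ref{prop:climb} and \ref{prop:level} yield a point $p'$ of height $h(q)$ with
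$$
f(p')-f(p)\in V,\qquad\text{and}\qquad f(p')-f(q)\in H\cup(-H)\cup\{0\}.
$$
These two sets are disjoint, so again $f(p)\neq f(q)$. Thus $f$ is injective, which proves Theorem \ref{thm:main}. \qed

\begin{note}
The proof gives an explicit stretching factor, comparable to the one in \cite{sz} for trees of edges. Let $N$ be the number of polygons into which $T$ divides the faces of $P$, and $\mu$ be the largest tangent of an angle between $u$ and a leg. Then $\lambda\geq6N\mu$ suffices. Indeed, every stretched leg then makes an angle less than $\delta:=1/(6N)$ with $u$. The vector $\ol w_Q$ is the same for all tiles in one of the $N$ polygons, and its argument changes by less than $2\delta$ between polygons which are glued together. So $|\arg\ol w_Q|$ and $|\arg\ol L-\pi/2|$ are less than $2N\delta$. Each of $t$, $r$ has at most $N$ face angles, all less than $2\delta$, so $\omega<4N\delta$ by \eqref{eq:omega}. Then \eqref{eq:difference} gives $|\arg(\ol E^--\ol E^+)|<4N\delta<\pi/4$. Thus (C1) and (C2) hold.
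\end{note}

\end{document}
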